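# Nonequilibrium Casimir pressures in a sheared liquid between rigid walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A velocity gradient makes the thermal velocity fluctuations of a liquid long ranged, so that the pressure they generate depends on the confining walls. This dependence has so far been estimated with periodic or Galerkin approximations. We determine it from linearized fluctuating hydrodynamics with the no-slip condition imposed exactly. For large Reynolds number Re we establish that the bulk $\gamma^{3/2}$ law is recovered, and we find the leading wall correction to the profile of each normal stress in closed form. The correction to the gap-averaged pressure is $-k_{\rm B}T\gamma\ln^2{\rm Re}/(48\sqrt3\,\nu L)$, which exceeds an ordinary surface term by a squared logarithm. For small Re we obtain exact series for the three pressure coefficients. The resulting force on the plates is 2.0 times the periodic estimate and 2.8 times the Galerkin estimate.

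## 1 Introduction

Fluctuations whose range is comparable to the size of a container exert forces on its walls [1]. In a sheared liquid such fluctuations are always present, because the velocity gradient couples the viscous modes [2, 3]. In an unbounded liquid they add to the pressure a term proportional to $\gamma^{3/2}$, where $\gamma$ is the shear rate [4–6].

The closest earlier work is that of Ortiz de Zárate, Kirkpatrick and Sengers [7], who extended an analysis of Wada and Sasa [8]. For a layer of width $2L$ and kinematic viscosity $\nu$ they wrote

$$\delta p_{ii}=\rho\langle\delta v_i^2\rangle_{\rm NE}=V_{ii}^\infty k_{\rm B}T\left(\frac\gamma\nu\right)^{3/2}\varphi_{ii}({\rm Re}),\qquad {\rm Re}=\frac{\gamma L^2}{\nu},\tag{1}$$

where NE denotes the excess over equilibrium. Their bulk coefficients are $V_{xx}^\infty=0.0847$, $V_{yy}^\infty=0.0173$ and $V_{zz}^\infty=0.0106$. They modeled confinement by sampling the bulk spectrum at discrete wall-normal wave numbers. This periodic prescription does not describe real plates. For rigid walls the pressure has been obtained only in a low-order Galerkin approximation at small Re [9], although eigenfunction expansions of the spectra exist [10]. Recent two-dimensional simulations confirm the bulk spectra [11] and show that solid walls have strong effects [12].

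Here we treat rigid walls without either approximation. Section 2 expresses the solution for the confined liquid through the Green function of the unbounded one. Section 3 gives the pressures at large and at small Re. Section 4 compares them with earlier work, and Section 5 is a summary. The derivations are in three appendices.

## 2 Fluctuating hydrodynamics between rigid walls

As in Ref. [7], the liquid is isothermal and incompressible, its mean velocity is $\gamma z\hat{\mathbf x}$, and the equations are linearized about this flow. We measure lengths in units of $L$, times in $L^2/\nu$, and velocity fluctuations in $(k_{\rm B}T/\rho L^3)^{1/2}$. The walls are at $z=\pm1$. For a horizontal wave vector $k(\cos\phi,\sin\phi)$ we put

$$\alpha={\rm Re}\,k\cos\phi,\qquad M=k^2-\partial_z^2 .$$

With $\delta v_z=k\psi$, the velocity along the wave vector is $i\psi'$. The fluctuating Orr-Sommerfeld equation [10] becomes

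$$(\partial_t+i\alpha z+M)M\psi=\sqrt2\,MW,\qquad \psi(\pm1)=\psi'(\pm1)=0,\tag{2}$$

where $W$ is unit white noise in $z$ and $t$. The other horizontal component obeys the fluctuating Squire equation. The part driven by its own noise is independent of $W$ and has exactly the equilibrium covariance [10]. The rest is ${\rm Re}\sin\phi\;\xi$, where

$$(\partial_t+i\alpha z+M)\xi=k\psi,\qquad \xi(\pm1)=0.\tag{3}$$

We need four equal-time averages at height $z$:

$$E_z=k^2\langle|\psi|^2\rangle_{\rm NE},\quad E_\ell=\langle|\psi'|^2\rangle_{\rm NE},\quad Q=\Re\langle i\psi'\xi^*\rangle,\quad S=\langle|\xi|^2\rangle .\tag{4}$$

Here $\Re$ denotes the real part. By complex conjugation $Q$ is odd in $\alpha$ and the others are even, so we take $\alpha>0$. The dimensionless pressures $P_{ii}=L^3\delta p_{ii}/k_{\rm B}T$ are

$$\begin{aligned}
P_{xx}&=\int\!\frac{d^2k}{4\pi^2}\left[E_\ell\cos^2\phi-2\,{\rm Re}\,Q\sin^2\phi\cos\phi+{\rm Re}^2S\sin^4\phi\right],\\
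P_{yy}&=\int\!\frac{d^2k}{4\pi^2}\left[E_\ell\sin^2\phi+2\,{\rm Re}\,Q\sin^2\phi\cos\phi+{\rm Re}^2S\sin^2\phi\cos^2\phi\right],\\
P_{zz}&=\int\!\frac{d^2k}{4\pi^2}\,E_z .
\end{aligned}\tag{5}$$

At frequency $\omega$ let $H=M+i(\alpha z-\omega)$. Let $K$ be the inverse of $H$ on the whole line. Let $K_D$ and $G$ be the inverses of $H$ and $M$ in the gap with zero boundary values, extended by zero outside. The observables $O_j=k\psi(z),\ \psi'(z),\ \xi(z)$ can be written as $\int f_j(z')\psi(z')dz'$, with

$$f_1=k\,\delta(z'-z),\qquad f_2=\partial_z\delta(z'-z),\qquad f_3=kK_D(z,z').$$

If $g_j(z')$ solves $MHg_j=f_j$ with $g_j=g_j'=0$ at the walls, Eq. (2) gives $O_j=\sqrt2\int(Mg_j)W\,dz'$.

To construct $g_j$, let $y_\pm$ be the solutions of $Hy=0$ that decay as $z\to\mp\infty$, and let $\sigma_\pm(z)=\sinh k(1\pm z)/\sinh2k$. For any function $u$ define

$$\Pi u=u+u_+\sigma_++u_-\sigma_-\quad\text{in the gap},\qquad \int_{-1}^1y_\pm\,\Pi u\,dz'=0,\tag{6}$$

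and $\Pi u=0$ outside. The two conditions fix the constants $u_\pm$. They also make $K\Pi u$ vanish outside the gap. Since $K\Pi u$ has a continuous derivative, it satisfies all four wall conditions. Hence

$$g_j=KU_j,\qquad U_j=\Pi Gf_j .\tag{7}$$

Integration by parts in $2\int Mg_i\,Mg_j^*\,dz'$ now yields

$$\begin{aligned}
\langle O_iO_j^*\rangle&=\int\!\frac{d\omega}{2\pi}\int\!dz'\,(f_ig_j^*+g_if_j^*)+N(U_i,U_j),\\
N(U,V)&=2i\alpha\int\!\frac{d\omega}{2\pi}\int\!dz'\,(KU)'(KV)^* .
\end{aligned}\tag{8}$$

We call the first term the contact term. For $i,j\le2$ it is the initial value of the response function, that is, the equilibrium covariance. Thus $E_z=N(U_1,U_1)$ and $E_\ell=N(U_2,U_2)$.

Equations (6)–(8) are exact for every Re. They also describe the unbounded liquid, denoted by a superscript b, if we omit $\Pi$, replace $K_D$ by $K$, and replace $G$ by $G^{\rm b}=e^{-k|z-z'|}/2k$. The form $N$ is the same in both problems, which allows a direct comparison. We write $\Delta$ for a confined value minus its bulk value.

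## 3 Shear-induced pressures in the confined liquid

An overbar denotes the average over the gap. Mechanical equilibrium and mass conservation make $\overline{\delta p_{zz}}$ the extra normal force per unit area on the plates [9].

For ${\rm Re}\to\infty$ we show in Appendices A and B that

$$\begin{aligned}
\overline{P_{xx}}&=V_{xx}^\infty{\rm Re}^{3/2}-\frac{{\rm Re}\,\ln^2{\rm Re}}{16\sqrt3}+O({\rm Re}\ln{\rm Re}),\\
\overline{P_{yy}}&=V_{yy}^\infty{\rm Re}^{3/2}-\frac{{\rm Re}\,\ln{\rm Re}}{24\sqrt3}+O({\rm Re}),\\
\overline{P_{zz}}&=V_{zz}^\infty{\rm Re}^{3/2}+O({\rm Re}).
\end{aligned}\tag{10}$$

All three crossover functions therefore tend to unity for rigid walls, but at different rates. In physical units the pressure enhancement $\delta p=\frac13\sum_i\overline{\delta p_{ii}}$ is

$$\delta p=\frac13\sum_iV_{ii}^\infty\,k_{\rm B}T\left(\frac\gamma\nu\right)^{3/2}-\frac{k_{\rm B}T\gamma}{48\sqrt3\,\nu L}\left[\ln^2{\rm Re}+O(\ln{\rm Re})\right].\tag{11}$$

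The influence of the walls extends across the whole layer. At any fixed $|z|<1$,

$$\begin{aligned}
P_{xx}(z)&=V_{xx}^\infty{\rm Re}^{3/2}-\frac{F_1(z)}{3\sqrt3}\,{\rm Re}\ln{\rm Re}+O({\rm Re}),\\
P_{yy}(z)&=V_{yy}^\infty{\rm Re}^{3/2}-\frac{F_1(z)}{9\sqrt3}\,{\rm Re}+o({\rm Re}),\\
P_{zz}(z)&=V_{zz}^\infty{\rm Re}^{3/2}-F_2(z)\,{\rm Re}^{2/3}+o({\rm Re}^{2/3}).
\end{aligned}\tag{12}$$

The two profiles are

$$F_1(z)=\frac34+\frac{\pi z}{2}\tan\frac{\pi z}2+\frac{\pi z}4\cot\pi z,\tag{13}$$

$$F_2(z)=\frac{3^{2/3}\,\Gamma(\frac53)^2\,\Gamma(\frac56)}{48\pi^{3/2}\,\Gamma(\frac43)}\left[\zeta\!\left(\tfrac53,\tfrac{1+z}2\right)+\zeta\!\left(\tfrac53,\tfrac{1-z}2\right)-2\zeta\!\left(\tfrac53,1\right)\right],\tag{14}$$

where $\zeta$ is the Hurwitz zeta function.

For ${\rm Re}\to0$ we show in Appendix C that $\overline{P_{ii}}=V_{ii}^0{\rm Re}^2+O({\rm Re}^4)$, so that $\overline{\delta p_{ii}}\simeq V_{ii}^0k_{\rm B}TL(\gamma/\nu)^2$. The coefficients are

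$$V_{xx}^0=\frac{3(I_E-I_z+I_S)-2I_Q}{32\pi},\quad V_{yy}^0=\frac{I_E-I_z+I_S+2I_Q}{32\pi},\quad V_{zz}^0=\frac{I_z}{8\pi}.\tag{15}$$

The four constants $I$ are given exactly by the series (33). The decimal values in Table 1 come from a quadrature of these series by hand. We estimate their uncertainty as one unit in the last digit, but this is not a rigorous bound.

## 4 Comparison with earlier results and interpretation

**Table 1.** Small-Re coefficients, multiplied by $10^3$

| | $V_{xx}^0$ | $V_{yy}^0$ | $V_{zz}^0$ | $\frac13\sum_iV_{ii}^0$ |
|---|---|---|---|---|
| Periodic prescription [7] | 1.243 | 0.414 | 0.553 | 0.737 |
| Rigid walls, Galerkin [9] | 1.438 | 0.480 | 0.392 | 0.770 |
| Rigid walls, Eq. (15) | 2.20 | 0.75 | 1.10 | 1.35 |

The two earlier estimates of the mean pressure nearly coincide, yet both are more than 40% too low. The Galerkin approximation works well at small wave numbers. At $k=1$ and $k=2$ the integrand of $I_z$, summed over modes, is $0.22\times10^{-3}$ and $1.99\times10^{-3}$, and the formulas of Ref. [9] reproduce these values to about 10%. At large $k$, however, the integrand approaches the bulk form $15/128k^2$, to which of order $k$ modes contribute. A truncated expansion misses this tail, and the range $k>4$ supplies about three quarters of $I_z$.

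The logarithms in Eq. (10) come from the range $k^3\ll\alpha$, where Eq. (26) gives

$$S(z)\simeq\frac{\pi^2}{3\sqrt3\,\alpha}\,\theta^2,\qquad \theta=2kG(z,z)=\frac{\cosh2k-\cosh2kz}{\sinh2k}.\tag{16}$$

A tilting vortex displaces liquid across the flow and leaves a streak behind. The walls reduce this displacement by the factor $\theta$. Integration of $1/\alpha$ over directions produces one logarithm. The affected fraction of the gap is of order $1/k$, and integration over $k$ produces the other.

The ingredients of this picture are known. They are the lift-up effect [13], its logarithmic enhancement in rapid-distortion theory [14], and the blocking of eddies by a wall [15]. The exponent $5/3$ in Eq. (14) is that of the bulk correlations found by Lutsko and Dufty [3]. To our knowledge Eqs. (10)–(15) are new.

Our results concern the linearized isothermal theory. Real Couette flow can become turbulent above ${\rm Re}\approx350$, and viscous heating dominates measured pressure changes [7]. The error term in Eq. (11) is smaller than the wall correction by only one logarithm, so that formula should not be used for numerical estimates at moderate Re. We have not evaluated Eq. (8) at intermediate Re, nor the $O({\rm Re})$ term of $\overline{P_{zz}}$.

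## 5 Summary

We have determined the shear-induced pressures between no-slip plates at both ends of the crossover. At small Re the exact coefficients are about twice those of the periodic prescription. At large Re the bulk law holds, with a negative correction to the mean pressure proportional to $\ln^2{\rm Re}/L$. The amplitude of this correction and the profiles of all three normal stresses have closed forms.

## Appendix A: Bounds on the wall effects (all Re)

We use two published results.

(i) In the present units, all decay rates of Eq. (2) have real parts above a positive constant independent of $k$ and Re [16]. In particular, Eq. (6) is always solvable, since a null solution would give an undamped mode.

(ii) The function $A_0(\tau)=\int_{e^{i\pi/6}\tau}^\infty{\rm Ai}(t)\,dt$ has no zeros for $\Im\tau\le0$. In that half-plane

$$|A_0'/A_0|\lesssim1+|\tau|^{1/2}\lesssim-\Re(A_0'/A_0).$$

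See Ref. [16] and Lemmas 8.1 and 8.2 of Ref. [17]. Our use of $A_0$ to control the no-slip condition follows those papers.

The symbol $\lesssim$ means an inequality up to an absolute constant, and $c>0$ is an absolute constant that may decrease from line to line. We put

$$\kappa=\max(k,\alpha^{1/3}),\quad \beta(z)^2=\kappa^2+|\alpha z-\omega|,\quad d=1-|z|,\quad \mathcal E=e^{-ck|z-z'|}.$$

Until the last paragraph of this appendix we assume $\kappa\ge\kappa_0$, a large constant. The bulk estimates do not need this assumption.

*Green functions.* We have $y_-\propto{\rm Ai}(e^{i\pi/6}\tau)$ with $\tau=\alpha^{-2/3}(\alpha z-\omega-ik^2)$. The function $y_+$ follows by reversing $z$ and $\omega$ and conjugating. Integration of $y_-^*Hy_-=0$ from $z$ to $\infty$ gives $\Re(y_-'/y_-)<0$ whenever $\Im\tau\le0$. For large $|\tau|$, $y_-'/y_-\simeq-\alpha^{1/3}(i\tau)^{1/2}$. By compactness, $-\Re(y_-'/y_-)$ and $|y_-'/y_-|$ are both comparable to $\beta$.

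Now $K=y_-(z_>)y_+(z_<)/(y_-y_+'-y_-'y_+)$ and $|\int_z^{z'}\beta|\ge c\beta(z)|z-z'|$. Hence

$$\beta|K|+|\partial_zK|\lesssim e^{-c\beta|z-z'|},\qquad \beta(z)|K_D-K|\lesssim e^{-c\beta(z)(|z-z'|+d)}.\tag{17}$$

In the first bound $\beta$ may be taken at either point, since $\beta(z')/\beta(z)\le1+\kappa|z-z'|$. For the second, $K-K_D$ in the gap is the combination of $y_\pm(z')$ that matches $K$ at the walls. The matching is diagonally dominant, because each $y_\pm$ falls by at least a factor $e^{-c\kappa}$ across the gap.

*The no-slip condition.* Normalize $y_-=-Y'$, where $Y(z)=A_0(\tau(z))/A_0(\tau(-1))$. By (ii), $|Y|\le\exp(-c\int_{-1}^z\beta)$ and $|y_-|\lesssim\beta|Y|$. One row of the matrix in Eq. (6) is

$$\int_{-1}^1 y_-\sigma_-=1+\int_{-1}^1Y\sigma_-',\qquad \int_{-1}^1 y_-\sigma_+=-Y(1)+\int_{-1}^1Y\sigma_+' .$$

Since $-\sigma_-'$ is a probability density, the first entry has modulus at least

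$$(1-e^{-c})\,\sigma_-(-1+1/\kappa)\ge(1-e^{-c})/2e .$$

Since $\sigma_+'\lesssim(1+k)e^{-k(1-z)}$, the second is $\lesssim e^{-ck}/\kappa$. The other row follows by symmetry. The inverse matrix is therefore bounded, with off-diagonal entries $\lesssim e^{-ck}$.

If $|u|\le\mathcal E$, then $|\int y_\pm u|\lesssim e^{-ck(1\mp z)}$. For $u=G(z,\cdot)$ we also have $|\int y_-u|=|\int Yu'|\lesssim1/\kappa$, because $|u'|\le1$. Together with $\sigma_\pm(z')\le e^{-k(1\mp z')}$, these estimates give, in the gap,

$$|\Pi u-u|\lesssim\mathcal Ee^{-ckd}\quad\text{if }|u|\le\mathcal E,\qquad\qquad|U_1-kG|\lesssim k/\kappa .\tag{18}$$

In the gap, $G^{\rm b}-G=\sum_\pm G^{\rm b}(z,\pm1)\sigma_\pm(z')$. Outside it, $|z-z'|\ge d$. Moreover, $U_3(z,z')=\int K_D(z,y)U_1(y,z')dy$. Equations (17) and (18) thus imply, for all $z'$,

$$|U_j^{\rm b}|\lesssim w_j\mathcal E,\qquad|\Delta U_j|\lesssim w_j\mathcal Ee^{-ckd},\qquad w_1=w_2=1,\quad w_3=\beta(z)^{-2}.\tag{19}$$

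By Eq. (17), the same bounds hold with $U_j$ replaced by $\beta(z')^2g_j$ or $\beta(z')g_j'$.

*The covariances.* Schur's test and Eq. (17) bound the $L^2$ norms of $\beta^{1/2}KU$ and $\beta^{-1/2}(KU)'$ by that of $\beta^{-3/2}U$. Therefore

$$|N(U,V)|\lesssim\|U\|\,\|V\|,\qquad\|U\|^2\equiv\alpha\int\!d\omega\int\!dz'\,\beta(z')^{-3}|U|^2 .\tag{20}$$

Direct integration gives $\|\mathcal E\|^2\lesssim\alpha/\kappa k$ and $\|\beta(z)^{-2}\|^2=8/\kappa^3$. The contact term of $S$ is $\lesssim\int k\beta^{-6}d\omega\lesssim k/\kappa^4$, and that of $Q$ is $\lesssim\int\beta^{-3}d\omega\lesssim1/\kappa$. Consequently

$$|E_{z,\ell}|\lesssim\frac{\alpha}{\kappa k},\qquad|Q|\lesssim(\kappa k)^{-1/2},\qquad S\lesssim\kappa^{-3}.\tag{21}$$

These bounds hold for the confined and the bulk values. For their differences they hold with an extra factor $e^{-ckd}$.

*Large wave numbers.* For $\alpha\le k^3$ the first two bounds can be improved. Let a tilde indicate that $\alpha z'$ in $H$ is frozen at the observation height $z$. The preceding estimates remain valid, with exponentials in place of Airy functions. Subtracting the two boundary-value problems gives

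$$g_j-\tilde g_j=K\Pi\left[G(f_j-\tilde f_j)-i\alpha(z'-z)\tilde g_j\right].$$

Only $f_3$ changes, and $\int|K_D-\tilde K_D|dz'\lesssim\alpha\beta^{-5}$ by the resolvent identity. The bracket is thus $\lesssim(\alpha/k^3)w_j\mathcal E$.

The frozen functions turn into their conjugates when $\omega-\alpha z$ changes sign. The frequency integral of the imaginary quantity $\int\tilde g_j'\tilde g_j^*dz'$ therefore vanishes. For the same reason the frozen contact term of $\langle\psi'\xi^*\rangle$ is real and does not contribute to $Q$. So $E_{z,\ell}$ and the contact term of $Q$ gain a factor $\alpha/k^3$, with or without walls. The $N$ term of $Q$ already carries a factor $(\alpha/k^3)^{1/2}$ by Eq. (20). Geometric means with the exponentially decaying bounds give, for all $\kappa\ge\kappa_0$,

$$|\Delta E_{z,\ell}|\lesssim\frac{\alpha^{3/2}e^{-ckd}}{\kappa^{5/2}k},\qquad|\Delta Q|\lesssim\frac{\alpha^{1/2}e^{-ckd}}{\kappa^2k^{1/2}},\qquad|\Delta S|\lesssim\frac{e^{-ckd}}{\kappa^3}.\tag{22}$$

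*The region $\kappa<\kappa_0$.* Here the confined values of Eq. (4) are uniformly bounded. Bounded frequencies are covered by (i) and compactness. For large $|\omega|$ the construction above applies with $|\omega|^{1/2}$ in place of $\kappa$, and the frequency integrands are $O(|\omega|^{-3/2})$. The bulk values obey Eq. (21). With one exception, every term in Eq. (5) is then $\lesssim1/k+\alpha/k^2$. Its integral over this region, in which $|k\cos\phi|\lesssim1/{\rm Re}$, is $O(1)$. The exception is the $S$ term of $P_{xx}$, which contributes $\lesssim{\rm Re}^2\int\kappa^{-3}d^2k=O({\rm Re})$.

## Appendix B: Calculation of the wall corrections (Re large)

We first evaluate $S$ for $\epsilon=k/\alpha^{1/3}\le1$ and $\kappa\ge\kappa_0$. Applying $K$ to the constant 1 gives

$$m(z)=\int_0^\infty e^{-i(\alpha z-\omega)t}h(t)\,dt,\qquad h(t)=e^{-k^2t-\alpha^2t^3/3}.$$

We compare $U_3$ with $U_*=\frac12\theta\,m(z)$, which is independent of $z'$. The slope of $G$ is at most 1 in each variable, so Eq. (18) gives

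$$|U_1(y,z')-\theta/2|\lesssim\epsilon+k|y-z|+k|z'-z| .$$

Since $\theta\le2kd$, Eq. (17) also gives $\theta\,|\int(K_D-K)dy|\lesssim\epsilon\beta^{-2}$. With Eq. (19) it follows that

$$|U_3-U_*|\lesssim\beta(z)^{-2}\min\{1,\ \epsilon(1+\kappa|z-z'|)\}.\tag{23}$$

We use $\min(1,x)\le x^{1/8}$ and $1+\kappa|z-z'|\le2\beta(z)^2\beta(z')^2/\kappa^4$ to obtain

$$\|U_3-U_*\|^2\lesssim\frac{\epsilon^{1/4}}{\kappa}\int\!\frac{d\omega}{\beta(z)^{7/2}}\int\!\frac{\alpha\,dz'}{\beta(z')^{5/2}}\lesssim\frac{\epsilon^{1/4}}\alpha .\tag{24}$$

Since $KU_*=\frac12\theta\,m(z)m(z')$, Parseval's theorem in $z'$ and in $\omega$ gives

$$N(U_*,U_*)=\pi\alpha\theta^2\int_0^\infty\!h^2dt\int_0^\infty\!t\,h^2dt=\frac{\pi^2\theta^2}{3\sqrt3\,\alpha}\left[1+O(\epsilon^2)\right].\tag{25}$$

Here we used $\Gamma(\frac43)\Gamma(\frac53)=4\pi/9\sqrt3$. The contact term is $O(\epsilon/\alpha)$. Thus Eq. (16) holds with an error $O(\epsilon^{1/8}/\alpha)$, and it holds in the bulk with $\theta=1$. The error in the difference is also $O(e^{-ckd}/\alpha)$, by Eq. (22) and $1-\theta^2\lesssim e^{-2kd}$. The geometric mean of these two bounds yields

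$$\Delta S=\frac{\pi^2}{3\sqrt3\,\alpha}\left[\theta^2-1+O(\epsilon^{1/16}e^{-ckd})\right].\tag{26}$$

*Stream-wise and span-wise pressures.* In Eq. (5) we write $d^2k=4\,dk\,d\alpha/({\rm Re}\,|\sin\phi|)$, with $0<\alpha<k\,{\rm Re}$. Equation (26) applies for $k^2/{\rm Re}<x<1$, where $x=\cos\phi$. The angular integrals of its main term are

$$\int_{k^2/{\rm Re}}^1(1-x^2)^{3/2}\frac{dx}x=\ln\frac{\rm Re}{k^2}+O(1),\qquad\int_{k^2/{\rm Re}}^1x\sqrt{1-x^2}\,dx=\frac13+O\!\left(\frac{k^4}{{\rm Re}^2}\right).$$

To collect the errors, define

$$\mathcal B_\delta(z)={\rm Re}\int_0^\infty\!dk\,e^{-ckd}\min\left\{(k^2/{\rm Re})^\delta,\ ({\rm Re}/k^2)^{1/2}\right\}.$$

By Eq. (22), the $\Delta E$ terms contribute $O(\mathcal B_{1/3})$ and the $\Delta Q$ terms $O(\mathcal B_{1/6})$. The remainder in Eq. (26), together with $\Delta S$ for $\alpha<k^3$, contributes $O(\mathcal B_0)$ to $\Delta P_{xx}$ and $O(\mathcal B_{1/48})$ to $\Delta P_{yy}$. Including the region $\kappa<\kappa_0$, we find, uniformly in $z$,

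$$\begin{aligned}
\Delta P_{xx}&=-\frac{\rm Re}{3\sqrt3}\int_0^{\sqrt{\rm Re}}(1-\theta^2)\ln\frac{\rm Re}{k^2}\,dk+O(\mathcal B_0+{\rm Re}),\\
\Delta P_{yy}&=-\frac{\rm Re}{9\sqrt3}\int_0^{\sqrt{\rm Re}}(1-\theta^2)\,dk+O(\mathcal B_{1/48}+1),\\
\Delta P_{zz}&=O(\mathcal B_{1/3}+1).
\end{aligned}\tag{27}$$

The gap average of $e^{-ckd}$ is $\lesssim\min(1,1/k)$. Hence $\overline{\mathcal B_0}=O({\rm Re}\ln{\rm Re})$, and $\overline{\mathcal B_\delta}=O({\rm Re})$ for $\delta>0$. Moreover,

$$1-\overline{\theta^2}=\frac{3\coth2k}{4k}-\frac3{2\sinh^22k}.$$

This is bounded at small $k$ and equals $3/4k$ at large $k$, up to exponentially small terms. Since $\int_1^{\sqrt{\rm Re}}\ln({\rm Re}/k^2)\,dk/k=\frac14\ln^2{\rm Re}$, Eq. (10) follows.

At fixed $z$ we have $\mathcal B_\delta=O({\rm Re}^{1-\delta})$. With $u=2k$,

$$(1-\theta^2)\sinh^2u=[\cosh(1+z)u-1]+[\cosh(1-z)u-1]-\tfrac12[\cosh2zu-1].$$

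The integral

$$\int_0^\infty\frac{\cosh bu-1}{\sinh^2u}\,du=1-\frac{\pi b}2\cot\frac{\pi b}2,\qquad|b|<2,$$

then gives $\int_0^\infty(1-\theta^2)dk=F_1(z)$. This establishes the first two lines of Eq. (12).

*Wall-normal pressure.* For a kernel $U$ independent of frequency, $N(U,U)$ is the nonequilibrium variance of $\int UM\psi^{\rm b}dz'$. The bulk spectrum, Eq. (39) of Ref. [7], therefore gives

$$N(U,U)=\int\!\frac{dq}{2\pi}\,n(q)\left|\int\! Ue^{iqz'}dz'\right|^2,\quad n(q)=2\int_q^\infty\!q'\exp\left[-\frac2\alpha\int_q^{q'}(k^2+s^2)ds\right]dq'.$$

By Eq. (20), $\alpha^{-2/3}n$ is bounded. As $\alpha\to\infty$ it tends pointwise to $n_0=(3/2)^{2/3}\Gamma(\frac53)$. Using Eq. (18), we find at fixed $k$

$$\alpha^{-2/3}\Delta E_z\to n_0k^2\Delta\!\int G^2dz'=-n_0k^2\frac{\partial\,\Delta G(z,z)}{\partial k^2}=n_0\sum_l\pm\frac{(1+kl)e^{-kl}}{4k}.\tag{28}$$

The last sum is the image expansion of $G$. The plus sign belongs to $l=4|j|$ with $j\neq0$, and the minus sign to $l=|2+2z+4j|$, where $j$ runs over the integers.

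By Eq. (22), ${\rm Re}^{-2/3}|\Delta E_z|\lesssim k^{-1/3}e^{-ckd}$, so the limit may be taken inside Eq. (5). The radial integral of each image term is $\frac23\Gamma(\frac53)l^{-5/3}$. The angular integral is $\int_0^{2\pi}|\cos\phi|^{2/3}d\phi=2\sqrt\pi\,\Gamma(\frac56)/\Gamma(\frac43)$. Summation over $l$ gives Eq. (14).

## Appendix C: Calculation of the pressure coefficients (Re small)

We solve the stationary covariance equation, as is done for externally forced shear flows [18], in the modes of the liquid at rest. Write $(f,g)=\int_{-1}^1fg\,dz$.

For odd $n$ let $e_x=\cosh xz/\cosh x$ and $o_x=\sinh xz/\sinh x$. For even $n$ interchange the two. Put $t_x=e_x'(1)$ and $\bar t_x=o_x'(1)$. The Orr-Sommerfeld modes and their decay rates are, for $n\ge1$,

$$\psi_n=\mathcal N(e_{iq}-e_k),\qquad\lambda_n=k^2+q^2,\qquad q=\frac{n\pi}2+\arctan\frac q{t_k}.$$

The choice $\mathcal N^{-2}=\lambda_n(q^2+t_k^2-t_k)/q^2$ makes $(\psi_m,M\psi_n)=\delta_{mn}$. The Squire modes are $s_n=\sin[n\pi(1+z)/2]$, with rates $\mu_n=k^2+n^2\pi^2/4$.

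Expand $\psi=\sum a_n\psi_n$ and $\xi=\sum b_ns_n$, and define the matrices

$$Z_{mn}=(\psi_m,zM\psi_n),\quad D_{mn}=(\psi_m,\psi_n'),\quad B_{mn}=(s_m,\psi_n),\quad J_{mn}=(s_m,zs_n).$$

Note that $Z-Z^T=2D$. Equations (2) and (3) give, for $X=\langle aa^\dagger\rangle-1$ and $C=\langle ba^\dagger\rangle$,

$$\begin{aligned}
(\lambda_m+\lambda_n)X_{mn}&=-i\alpha\,(2D+ZX-XZ^T)_{mn},\\
(\mu_m+\lambda_n)C_{mn}&=\left[kB(1+X)-i\alpha(JC-CZ^T)\right]_{mn}.
\end{aligned}\tag{29}$$

Let a caret denote division of each element by the corresponding sum of rates. Iteration yields

$$\begin{aligned}
X&=-2i\alpha\hat D-2\alpha^2(Z\hat D-\hat DZ^T)^\wedge+\dots,\\
C&=k\hat B-i\alpha k\,(2B\hat D+J\hat B-\hat BZ^T)^\wedge+\dots
\end{aligned}\tag{30}$$

The required gap integrals are

$$\begin{aligned}
\int(E_z+E_\ell)\,dz&={\rm Tr}\,X,&\int E_z\,dz&=k^2\sum(\psi_m,\psi_n)X_{mn},\\
\int Q\,dz&=\Im\sum(s_m,\psi_n')C_{mn},&\int S\,dz\,\Big|_{\alpha=0}&=k\sum B_{mn}C_{mn}/\mu_m .
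\end{aligned}\tag{31}$$

The operators $Z$, $J$, $(1+k)D$, $kB$ and $(s_m,\psi_n')$ are bounded uniformly in $k$. The leading terms of $X$, $C$ and $\langle bb^\dagger\rangle$ therefore have trace norms $\lesssim\alpha(1+k)^{-2}$, $(1+k)^{-1}$ and $(1+k)^{-3}$, respectively. Each iteration multiplies these by $O(\alpha/(1+k^2))$. The series thus converge for small Re. By parity in $\alpha$, the omitted terms in Eq. (5) are $\lesssim{\rm Re}^4\int(1+k)^{-4}d^2k=O({\rm Re}^4)$.

All mode sums but one can be done with the resolvents

$$\mathcal G_\lambda=\sum_m\frac{\psi_m(\psi_m,\cdot)}{\lambda_m+\lambda}=(M^2+\lambda M)^{-1},\qquad\mathcal K_\lambda=\sum_m\frac{s_m(s_m,\cdot)}{\mu_m+\lambda}=(M+\lambda)^{-1},\tag{32}$$

which carry the wall conditions of Eqs. (2) and (3). The angular averages in Eq. (5) then give Eq. (15), with

$$\begin{aligned}
I_z&=-4\sum_n\int_0^\infty\!dk\,k^5\,(\mathcal G_\lambda\psi,\,zM\mathcal G_\lambda\psi'),\\
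I_E&=-2\sum_n\int_0^\infty\!dk\,k^3\lambda^{-1}(\psi,\,zM\mathcal G_\lambda\psi'),\\
I_Q&=-\sum_n\int_0^\infty\!dk\,k^3\left[(\mathcal K_\lambda\psi',\,2\mathcal G_\lambda\psi'+z\mathcal K_\lambda\psi)+(\mathcal G_\mu s',\,zM\mathcal G_\mu s)\right],\\
I_S&=\sum_n\int_0^\infty\!dk\,k^3\mu^{-1}(s,\mathcal G_\mu s).
\end{aligned}\tag{33}$$

The index $n$ on $\psi$, $s$, $\lambda$ and $\mu$ is understood. Every function in Eq. (33) is elementary. With $r^2=k^2+\lambda$, $v^2=k^2+\mu$, and a dot for $\partial/\partial k^2$, substitution verifies that

$$\begin{aligned}
\mathcal G_\lambda\psi&=\frac{\psi}{2\lambda^2}+\frac{\mathcal N}\lambda\left[\dot e_k-\dot t_k\frac{e_r-e_k}{t_r-t_k}\right],\\
\mathcal G_\lambda\psi'&=\frac{\psi'}{2\lambda^2}+\frac{\mathcal N}{2\lambda}\left[ze_k-o_k+\frac{\bar t_k-t_k}{\bar t_r-\bar t_k}(o_r-o_k)\right],\\
\mathcal K_\lambda\psi&=\frac{\mathcal N}{2\lambda}(e_{iq}-2e_k+e_r),\qquad \mathcal K_\lambda\psi'=\frac{\mathcal Nt_k}{2\lambda}(o_{iq}-2o_k+o_r),\\
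\mathcal G_\mu s&=\frac1{2\mu^2}\left[s-s'(1)\frac{e_v-e_k}{t_v-t_k}\right],\qquad \mathcal G_\mu s'=\frac1{2\mu^2}\left[s'+s'(1)\frac{\bar t_ko_v-\bar t_vo_k}{\bar t_v-\bar t_k}\right].
\end{aligned}\tag{34}$$

The scalar products follow from $(e_x,e_y)=2(t_x-t_y)/(x^2-y^2)$, its analog for $o_x$, and their derivatives and limits. For example,

$$(s,\mathcal G_\mu s)=\frac1{2\mu^2}\left[1-\frac{n^2\pi^2}{4\mu(t_v-t_k)}\right].$$

To obtain numbers we first set all hyperbolic tangents of real argument equal to 1. We then substitute $k=q\cot\vartheta$, with $q=n\pi/2+\vartheta$ for $\psi_n$ and $q=n\pi/2$ for $s_n$. The sums over $n$ reduce to $\sum q^{-2}$ and $\sum q^{-3}$, leaving smooth integrals over $0<\vartheta<\pi/2$. We evaluated these with the end-corrected trapezoidal rule in steps of $\pi/12$. The omitted part decays exponentially in $k$ and was restored for the lowest modes by trapezoidal quadrature. Table 2 lists the results, from which Eq. (15) gives the last row of Table 1.

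**Table 2.** Contributions to the series (33)

| | $n=1$ | $n=2$ | $n\ge3$ | Sum |
|---|---|---|---|---|
| $I_z$ | 0.0166 | 0.0048 | 0.0062 | 0.0276 |
| $I_E$ | 0.0202 | 0.0055 | 0.0079 | 0.0336 |
| $I_Q$ | 0.0081 | −0.0017 | −0.0058 | 0.0006 |
| $I_S$ | 0.0382 | 0.0109 | 0.0190 | 0.0681 |

## References

1. M. Kardar and R. Golestanian, Rev. Mod. Phys. **71**, 1233 (1999).
2. J. F. Lutsko and J. W. Dufty, Phys. Rev. A **32**, 3040 (1985).
3. J. F. Lutsko and J. W. Dufty, Phys. Rev. E **66**, 041206 (2002).
4. K. Kawasaki and J. D. Gunton, Phys. Rev. A **8**, 2048 (1973).
5. T. Yamada and K. Kawasaki, Prog. Theor. Phys. **53**, 111 (1975).
6. M. H. Ernst, B. Cichocki, J. R. Dorfman, J. Sharma, and H. van Beijeren, J. Stat. Phys. **18**, 237 (1978).
7. J. M. Ortiz de Zárate, T. R. Kirkpatrick, and J. V. Sengers, Eur. Phys. J. E **42**, 106 (2019); arXiv:1907.13097.
8. H. Wada and S. I. Sasa, Phys. Rev. E **67**, 065302(R) (2003).
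9. J. M. Ortiz de Zárate, T. R. Kirkpatrick, and J. V. Sengers, *Shear-induced Casimir forces in liquid layers*, arXiv:1804.06125.
10. J. M. Ortiz de Zárate and J. V. Sengers, J. Stat. Phys. **144**, 774 (2011); **150**, 540 (2013).
11. H. Nakano and Y. Minami, *Quantitative analysis of fluctuating hydrodynamics in uniform shear flow*, arXiv:2604.05474.
12. H. Nakano, Y. Minami, and K. Saito, *Looking at bare transport coefficients in fluctuating hydrodynamics*, arXiv:2502.15241.
13. T. Ellingsen and E. Palm, Phys. Fluids **18**, 487 (1975); M. T. Landahl, J. Fluid Mech. **98**, 243 (1980).
14. H. K. Moffatt, in *Atmospheric Turbulence and Radio Wave Propagation*, edited by A. M. Yaglom and V. I. Tatarsky (Nauka, Moscow, 1967), p. 139.
15. J. C. R. Hunt and J. M. R. Graham, J. Fluid Mech. **84**, 209 (1978).
16. V. A. Romanov, Funct. Anal. Appl. **7**, 137 (1973).
17. Q. Chen, T. Li, D. Wei, and Z. Zhang, Arch. Ration. Mech. Anal. **238**, 125 (2020); arXiv:1808.08736.
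18. B. F. Farrell and P. J. Ioannou, Phys. Fluids A **5**, 2600 (1993); B. Bamieh and M. Dahleh, Phys. Fluids **13**, 3258 (2001).
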